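# Uniform Higher Order Refinements after the Lasso and the Optimal Coverage Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing higher order results for inference after the Lasso assume that the true model is selected with probability tending to one. We drop this assumption and determine the best coverage accuracy that can hold uniformly over all coefficient vectors with at most $p_0$ non-zero entries. For the ordinary Lasso with an unknown error distribution, we construct one-sided and two-sided confidence sets for the coefficients of the selected model. Their expected absolute coverage error, conditional on that model, is $O(p_0\log(np)/n)$. No irrepresentable condition or lower bound on the signal is needed, and $p_0\log p$ may grow like a small power of $n$. For $p\ge n^3$ this rate is optimal: no confidence set of nearly oracle length does better, even with normal errors. Thus second order correctness survives without variable selection consistency, but the $O(n^{-2})$ accuracy of symmetric bootstrap intervals does not.

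## 1 Introduction

We work with the linear model
$$y=\beta_0\mathbf 1+X\beta+\epsilon. \tag{1.1}$$
Here $X$ is a non-random $n\times p$ matrix whose columns $x_1,\dots,x_p$ are centered and have unit length. The vector $\beta$ has at most $p_0$ non-zero entries. The errors are iid with an unknown distribution, mean zero and variance $\sigma^2$. The Lasso of Tibshirani (1996) is
$$\hat\beta=\operatorname*{arg\,min}_b\Big\{\tfrac12|y-\bar y\mathbf 1-Xb|^2+\lambda\|b\|_1\Big\}, \tag{1.2}$$
where $|\cdot|$ is the Euclidean norm.

Das, Chatterjee and Lahiri (2019) showed that bootstrap inference based on (1.2) can be second order correct, meaning that its error is $o(n^{-1/2})$. They also obtained symmetric intervals with coverage error $O(n^{-2})$. Both results rest on variable selection consistency (VSC), which they secure through the irrepresentable condition and a lower bound on the non-zero coefficients. These conditions exclude every situation in which the outcome of the selection is in doubt. In those situations the distribution of a post-selection estimator cannot be estimated uniformly, even to first order [cf. Leeb and Pötscher (2006)].

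We ask how much higher order accuracy remains when $\beta$ is only assumed to be sparse. With $\lambda$ of the usual order $\sqrt{\log(np)}$, the answer has three parts.

- **(I)** For the coefficients of the selected model, coverage error $O(p_0\log(np)/n)$ is attainable uniformly in $\beta$ and conditionally on the selection (Theorem 2). The Lasso is run on all the data, without splitting or added noise.
- **(II)** When $p\ge n^3$, no method whose confidence sets have nearly oracle length improves on this rate (Theorem 3, part 1).
- **(III)** For the coefficients of the full model, one-sided coverage error of order $p_0\log p/\sqrt n$ can be unavoidable (Theorem 3, part 2). So the target in (I) cannot be replaced by $\beta_j$ in general.

The proof of (I) needs a substitute for VSC. We show that the selected set, although random, lies with high probability inside a non-random set of $O(p_0)$ variables. This gives an Edgeworth expansion for the truncated normal pivot of Lee et al. (2016).

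The leading correction in that expansion depends on how far each coefficient is from being selected, so it cannot be estimated consistently. However, coverage is linear in the nominal level to first order. It therefore suffices to have an estimate with the correct *mean* on the selection event. We obtain one by perturbing the response, tightening the selection event, and extrapolating to zero tightening. After two such corrections, the dominant error is the effect of weak signals on the variance estimate. Part (II) shows that this effect cannot be removed.

We now describe related work. Higher order bootstrap results under VSC are due to Chatterjee and Lahiri (2013) and Das, Gregory and Lahiri (2019) for the adaptive Lasso, and to Das, Chatterjee and Lahiri (2019) for a wider class. The coefficients of the selected model are the targets of Berk et al. (2013) and Lee et al. (2016). Without normality, Tibshirani et al. (2018) proved uniform first order validity of the truncated normal pivot for fixed $p$. Tian and Taylor (2017) allowed growing $p$, with bounded sparsity and known variance in their Lasso application. First order results for randomized selection are in Markovic and Taylor (2016), Panigrahi (2023) and Perry et al. (2026). We know of no earlier second order result for non-normal errors that is uniform in $\beta$.

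Several of our tools are borrowed. Adjusting the nominal level goes back to Beran (1987), and unbiased estimation by Gaussian integration by parts to Stein (1981). Perturbing and extrapolating is the idea of Cook and Stefanski (1994) and of the multiscale bootstrap, which Terada and Shimodaira (2023) applied to selection with normal errors. Hall (1989) observed that centered covariates simplify the effect of studentization. Our Edgeworth lemma combines the methods of Barbour (1986) and Bally and Caramellino (2016). Gaussian concentration was applied to the Lasso fit by Bellec and Tsybakov (2017). Minimax coverage error was studied in a classical setting by Hall and Jing (1995). The mixtures in our lower bounds are related to those of Ingster et al. (2010) and Cai and Guo (2017).

Section 2 defines the method and Section 3 lists the assumptions. Section 4 treats the uncalibrated pivot, Section 5 contains the main results, and Section 6 the proofs.

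## 2 Description of the Calibration Method

### 2.1 The Truncated Normal Pivot

A *label* $S=(M,s)$ consists of a non-empty set $M$ with $X_M$ of full column rank and a sign vector $s\in\{-1,1\}^M$. Put
$$b(y)=(X_M'X_M)^{-1}(X_M'y-\lambda s),\qquad \rho_j(y)=x_j'\{y-X_Mb(y)\},$$
$$A^\circ=\{y:s_jb_j(y)>0,\ j\in M\},\qquad A(\lambda')=A^\circ\cap\{y:|\rho_j(y)|<\lambda',\ j\notin M\}.$$
In $A(\lambda')$ the functions $b$ and $\rho_j$ are still computed with $\lambda$. By the KKT conditions, $A_S=A(\lambda)$ is, apart from ties, the event that the Lasso selects $M$ with signs $s$. The sets $A_S$ are disjoint.

For each label fix a unit vector $\eta=\eta_S$ in the column space of $X_M$. The target is $\theta_S=\eta'X\beta$. If $\eta$ is proportional to $X_M(X_M'X_M)^{-1}e_j$, then $\theta_S$ is a known multiple of the $j$th coefficient in the projection of $X\beta$ on the selected variables.

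Take a trial value $\theta$ of the target and trial values $\kappa=(\mu_2,\mu_3,\mu_4)$ of the error moments. For $y\in A^\circ$ let
$$T=\eta'y-\theta,\qquad I(y)=\{t:y+(t-T)\eta\in A^\circ\}.$$
Let $T^*$ have the $N(0,\mu_2)$ law conditioned on the interval $I(y)$, and define
$$U(y)=\mathbf P_*(T^*\le T),\qquad \mathcal RF(y)=\mathbf E_*F\big(y+(T^*-T)\eta\big).$$
The $\rho_j$ are constant in the direction $\eta$. Hence, for normal errors and true parameter values, $U$ is uniform given $A_S$ and $y-\eta\eta'y$. This is the pivot of Lee et al. (2016).

### 2.2 Calibration of the Level

Fix $\alpha\in(0,1)$ and an integer $N$. For $l=0,\dots,N$ put
$$t_l=\frac1N\Big(\frac1{N^2}+\sin^2\frac{\pi l}{2N}\Big),\qquad \tau_l=\frac{t_l}N,\qquad \omega_l=\prod_{m\ne l}\frac{t_m}{t_m-t_l}.$$
With $\partial_i=\partial/\partial y_i$, define the Edgeworth operator
$$\mathcal D=\frac{\mu_3}6\sum_i\partial_i^3+\frac{\mu_4-3\mu_2^2}{24}\sum_i\partial_i^4+\frac{\mu_3^2}{72}\Big(\sum_i\partial_i^3\Big)^2 .$$
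For a level function $a(y,\lambda')$ and $Z\sim N(0,I_n)$, set
$$G_a(y,\lambda')=1\{y\in A(\lambda')\}\big[1\{U(y)\le a(y,\lambda')\}-\alpha\big],$$
$$\mathcal LG(y,\lambda')=\sum_{l=0}^N\omega_l\,\mathcal D\,\mathbf E_*G(y-t_lX_Ms+\tau_lZ,\ \lambda'-t_l). \tag{2.1}$$
No numerical differentiation is needed in (2.1). Applying $\partial_i^m$ amounts to inserting the weight $\tau_l^{-m}H_m(Z_i)$ in the expectation, where $H_m$ is the Hermite polynomial. Define
$$a_0=\alpha,\qquad a_{m+1}=\alpha-\mathcal R\mathcal LG_{a_m}. \tag{2.2}$$

Let $\hat\kappa$ consist of the second, third and fourth sample moments of the residuals $y-\bar y\mathbf 1-X\hat\beta$. Write $\hat U(\theta)$ for $U(y)$ computed with $\hat\kappa$. Write $\hat a_\alpha(\theta)$ for $a_2(y,\lambda)$ computed with $\hat\kappa$ and truncated to $[\alpha-n^{-1/3},\alpha+n^{-1/3}]$. Our one-sided and two-sided confidence sets are
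$$\mathcal C^{(1)}=\{\theta:\hat U(\theta)>\hat a_\alpha(\theta)\},\qquad 
\mathcal C^{(2)}=\{\theta:\hat a_{\alpha/2}(\theta)<\hat U(\theta)\le\hat a_{1-\alpha/2}(\theta)\}.$$
Each lies between two uncalibrated intervals whose nominal levels differ by $O(n^{-1/3})$.

## 3 Assumptions

Let $K\ge2$ be fixed, let $p_0\ge1$, and put $k=\lceil82K^2p_0\rceil$.

**(A.1)** $\mathbf E\epsilon_1=0$ and $\mathbf E\exp(|\epsilon_1|/K)\le K$. On some interval of length $1/K$, the law of $\epsilon_1$ dominates $K^{-1}$ times Lebesgue measure.

**(A.2)** $\max_{i,j}|X_{ij}|\le K\sqrt{\log(np)/n}$.

**(A.3)** (i) The eigenvalues of $X_J'X_J$ lie in $[1/K,K]$ whenever $|J|\le k$. (ii) $|Xd|^2\ge|d_J|^2/K$ whenever $|J|\le p_0$ and $\|d_{J^c}\|_1\le3\|d_J\|_1$.

**(A.4)** $\lambda\ge K_0\sqrt{\log(np)}$ and $p_0\lambda^2\le N\le n^\gamma$.

Here $K_0$ is a sufficiently large constant depending only on $K$, and $\gamma>0$ is a sufficiently small absolute constant.

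Assumption (A.1) is stronger than Cramér's condition with finitely many moments. It allows skewness, atoms and discontinuous densities, and covers the centered exponential and chi-squared laws. Assumption (A.2) limits the leverage of single observations. Assumption (A.3) consists of the usual sparse and restricted eigenvalue conditions [cf. Bickel et al. (2009)]. In (A.4) one may take $N=\lfloor n^\gamma\rfloor$, so $p_0$ need not be known. Nothing is assumed about the sizes or signs of the coefficients.

In the theorems, $C$ and $c$ denote positive constants depending only on $K$ and $\alpha$.

## 4 Rate of Truncated Normal Approximation

Put $y_0=\mathbf Ey$. Let $G_S=G_\alpha(\cdot,\lambda)$ be computed with the true $\theta_S$ and $\sigma^2$, and let
$$B_S=\frac{\mathbf E\epsilon_1^3}{6\sigma^3}\,\mathbf E\Big[G_S(y_0+\sigma Z)\sum_{i=1}^n(Z_i^3-3Z_i)\Big].$$

**Theorem 1.** *Suppose (A.1)–(A.4) hold. For an absolute constant $b$ and every $\beta$ with at most $p_0$ non-zero entries,*
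$$\sum_S\Big|\mathbf P\big(y\in A_S,\ \hat U(\theta_S)\le\alpha\big)-\alpha\mathbf P(y\in A_S)-B_S\Big|\le C\,\frac{(p_0\lambda^2)^b}{n}.$$

As an example, take two orthonormal columns, $\sigma=1$, $\eta=x_1$, $\beta_1\to\infty$ and $\beta_2=\lambda+\delta$. Put $\gamma_{lm}=\sum_iX_{i1}^lX_{i2}^m$, which is typically of order $n^{-1/2}$ when $l+m=3$, and let $z=\Phi^{-1}(\alpha)$. Given that both variables are selected with positive signs, the leading error in the rejection probability is
$$-\frac{\mathbf E\epsilon_1^3}6\,\phi(z)\Big\{\gamma_{30}(z^2-1)+3(\gamma_{21}z-\gamma_{12}\delta)\frac{\phi(\delta)}{\Phi(\delta)}\Big\}.$$
The first term is the classical skewness correction, and it is all that remains under VSC, where $\delta\to\infty$. The second depends on $\beta_2$ on the scale of its standard error. For regular error densities, $\delta$ has no consistent estimator. This is why (2.2) is built on unbiasedness instead of a fitted value of $\beta$.

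## 5 Calibration and its Higher Order Properties

### 5.1 Coverage Error of the Calibrated Sets

For a confidence set $\mathcal C$ define
$$\Delta(\mathcal C)=\sum_S\mathbf P(y\in A_S)\,\big|\mathbf P(\theta_S\in\mathcal C\mid y\in A_S)-(1-\alpha)\big|.$$
Errors for different models are not allowed to cancel. In particular, the conditional error for any one label is at most $\Delta(\mathcal C)/\mathbf P(y\in A_S)$.

**Theorem 2.** *Suppose (A.1)–(A.4) hold. For every $\beta_0$ and every $\beta$ with at most $p_0$ non-zero entries,*
$$\Delta(\mathcal C^{(1)})+\Delta(\mathcal C^{(2)})\le C\,\frac{p_0\lambda^2}n .$$
*For $\lambda=K_0\sqrt{\log(np)}$ the bound is $Cp_0\log(np)/n$.*

**Remark 1.** If all non-zero $|\beta_j|$ exceed $2K\lambda\sqrt{p_0}$, Lemma 1 below shows that the selected model contains the true one with probability $1-O(n^{-2})$. The targets are then the true coefficients. So in this case Theorem 2 gives second order correct inference on $\beta_j$ itself, without the irrepresentable condition.

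**Remark 2.** We have not optimized $\gamma$, and our proof allows slower growth of $p_0$ than the results available under VSC. The nested averages in (2.2) are expensive to compute. The calibration corrects coverage only: like the uncalibrated intervals, the sets can be very long when the selection is nearly tied [cf. Kivaranovic and Leeb (2021)].

### 5.2 Limits of Higher Order Accuracy

In this subsection the errors are $N(0,\sigma^2)$ with unknown $\sigma\in[1,2]$, and $z=\Phi^{-1}(1-\alpha/2)$. We say that a property holds *at a single strong signal* if, for each such $\sigma$, it holds when $\beta_0=0$, $\beta=(\beta_1,0,\dots,0)'$ and $\beta_1$ is large enough. For a possibly randomized confidence set for $\beta_1$, let
$$\Delta^*(\mathcal C)=\sup\big|\mathbf P(\beta_1\in\mathcal C)-(1-\alpha)\big|,$$
the supremum being over $\beta_0$, $\sigma$ and all $\beta$ with at most $p_0$ non-zero entries.

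**Theorem 3.** *Let $K$ be sufficiently large. There is $c_0>0$, depending only on $\alpha$, such that the following hold whenever $n\ge C$, $p\ge n^3$ and $2\le p_0\le cn/\log p$.*

1. *There is a design satisfying (A.2) and (A.3), with $x_1$ orthogonal to the other columns, having this property. If at a single strong signal the Lebesgue measure of $\mathcal C$ exceeds $2(1+c_0)\sigma z$ with probability at most $c_0$, then*
$$\Delta^*(\mathcal C)\ge c\,p_0\log p/n .$$
2. *There is a design satisfying (A.2) and (A.3), with $\max_{j>1}|x_1'x_j|\le2\sqrt{\log p/n}$, having this property. If $\mathcal C=[\underline\beta,\infty)$ and $\mathbf P(|\underline\beta-\beta_1|\le K)\ge1/2$ at a single strong signal, then*
$$\Delta^*(\mathcal C)\ge c\min\{1,\ p_0\log p/\sqrt n\}.$$

*Both bounds remain true if the supremum is restricted to $\beta_1$ larger than any given number.*

**Remark 3.** In the design of part 1, take $\eta_S=x_1$ whenever $1\in M$, so that $\theta_S=\beta_1$. For large $\beta_1$ such a label is selected with probability $1-O(n^{-2})$, so the lower bound applies to $\Delta$. The truncation point recedes as $\beta_1\to\infty$, so $\mathcal C^{(2)}$ meets the length requirement for large $n$. Hence, for $p\ge n^3$ and $p_0\ge2$ in the range of (A.4), the minimax coverage error among sets of nearly oracle length has exact order $p_0\log p/n$.

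**Remark 4.** The obstruction in part 1 is high-dimensional. When $p\le n/2$ and the errors are normal, the $t$-interval of the full model is exact.

## 6 Proofs

### 6.1 Notations

We write $x\lesssim x'$, or $x=\tilde O(x')$, if $|x|\le CN^bx'$ for an absolute constant $b$. Only finitely many such bounds occur. We choose $\gamma$ so that each hidden factor is at most $Cn^{1/10}$, and we may assume that $n$ is large.

By (A.1), $c\le\sigma\le C$. In proving Theorems 1 and 2 we divide by $\sigma$ and take $\sigma=1$. This changes $\lambda$, $t_l$ and $\tau_l$ by a common bounded factor. From (A.4),
$$k\le CN/\log n,\qquad e^{-N}\le2^{-k}n^{-3},\qquad t_l\le C/N,\qquad cN^{-4}\le\tau_l\le CN^{-2}. \tag{6.1}$$
From now on $\kappa$ is the true moment vector and $\kappa'$ is a trial value.

The $\omega_l$ are Lagrange weights, so $\sum_l\omega_lQ(t_l)=Q(0)$ for polynomials $Q$ of degree at most $N$. Their signs alternate, and the $t_l$ are shifted Chebyshev extreme points. Taking for $Q$ the shifted Chebyshev polynomial gives
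$$\sum_l|\omega_l|=\cosh\{N\operatorname{arcosh}(1+2N^{-2})\}\le\cosh2<4. \tag{6.2}$$

Put $\hat\rho_j(y)=x_j'\{y-X\hat\beta(y)\}$. The vector $y-X\hat\beta(y)$ is the projection of $y$ on the convex set $\{r:\|X'r\|_\infty\le\lambda\}$ [cf. Tibshirani and Taylor (2012)]. So $\hat\rho_j$ is uniquely defined and 1-Lipschitz.

For $|J|\le k$, let $\mathbb H$ be the column space of $X_J$ and $P$ the projection on it. Then $P\mathbf 1=0$, and (A.2) and (A.3) give $|Pe_i|\le h:=C\sqrt{N/n}$. On $\mathbb H$, $\phi_\tau$ is the $N(0,\tau^2I)$ density and $\partial_i$ is the derivative along $Pe_i$. The adjoint $\mathcal D^*$ is $\mathcal D$ with each $\partial_i$ replaced by $-\partial_i$. Finally let
$$W=P\epsilon,\qquad V=n^{-1/2}\sum_i\varphi(\epsilon_i),\qquad \varphi(x)=(x^m-\mu_m-m\mu_{m-1}x)_{m=2,3,4},$$
where $\mu_1=0$. We write $\mathbf E_0$ and $\mathbf P_0$ when $(W,V)$ is replaced by a centered normal vector with the same covariance. Since $P\mathbf 1=0$, $W$ is then standard normal on $\mathbb H$ and independent of $V$. By (A.1), the eigenvalues of $\operatorname{Cov}V$ lie in $[c,C]$.

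### 6.2 Preliminary Lemmas

**Lemma 1.** *Suppose $\|X'e\|_\infty\le\lambda/8$. Let $d=\hat\beta(y_0+e)-\beta$ and let $J_0$ be the support of $\beta$. Then*
$$|Xd|^2\le Cp_0\lambda^2,\qquad\|d\|_1\le Cp_0\lambda,\qquad|d_{J_0}|\le2K\lambda\sqrt{p_0},$$
*and fewer than $k$ indices satisfy $|\hat\rho_j(y_0+e)|\ge\lambda/4$.*

**Proof.** This is the argument of Bickel et al. (2009). We have $X'Xd=X'e-\hat\rho$, and the KKT conditions give $\hat\rho'd\ge\lambda(\|\hat\beta\|_1-\|\beta\|_1)$. Hence
$$|Xd|^2\le\tfrac98\lambda\|d_{J_0}\|_1-\tfrac78\lambda\|d_{J_0^c}\|_1.$$
By (A.3)(ii), $|Xd|\le\frac98\lambda\sqrt{Kp_0}$, and the three bounds follow. If $|\hat\rho_j|\ge\lambda/4$, then $|x_j'Xd|\ge\lambda/8$. With $k$ such indices, (A.3)(i) would give $k\lambda^2/64\le K|Xd|^2$, that is, $k\le81K^2p_0$. This is false. ∎

**Lemma 2.** *For $|J|\le k$ there is a polynomial $\pi=\pi_1(w)+\pi_2(w,v)+\pi_3(w,v)$ such that*
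$$\sup_{|F|\le1}\big|\mathbf EF(W,V)-\mathbf E_0[(1+\pi)F]\big|\lesssim n^{-3/2}, \tag{6.3}$$
*the supremum being over Borel functions. Moreover:*

*(a) $\pi_1(w)=\frac{\mu_3}6\sum_i(w_i^3-3P_{ii}w_i)$, so that $|\pi_1|+|\nabla\pi_1|\lesssim n^{-1/2}(1+|w|)^3$;*

*(b) $|\pi_2|\le Cn^{-1/2}(k+|w|^2)(1+|v|^3)$, $\mathbf E_0(\pi_2\mid W)=0$ and $(\mathbf E_0\pi_3^2)^{1/2}\lesssim n^{-1}$;*

*(c) $\mathbf E_0(\pi\mid W=w)\,\phi_1(w)=\mathcal D^*\phi_1(w)$.*

**Proof.** Write $Y=(W,V)=\sum_iY_i$, where $Y_i=(\epsilon_iPe_i,\ n^{-1/2}\varphi(\epsilon_i))$.

*Step 1: smoothness of the law of $Y$.* By (A.1), the error law dominates $cf_0$, where $f_0$ is a smooth density supported in $[-C,C]$ with Fisher information at most $C$. So we may assign the indices independently to groups $0,1,\dots,11$, each non-zero group having probability $c/11$, in such a way that errors in the non-zero groups have density $f_0$.

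Fix a non-zero group, and let sums run over it. Put
$$\Sigma=\sum Y_i,\qquad g_i=\partial Y_i/\partial\epsilon_i=(Pe_i,\ n^{-1/2}\dot\varphi(\epsilon_i)),\qquad\Gamma=\sum g_ig_i',$$
where a dot denotes a derivative. The constant $1$ and the three components of $\dot\varphi$ have degrees $0,1,2,3$, so $\mathbf E\Gamma\succeq4c_1I$ for some $c_1>0$. The summands have norm at most $Ch^2$. The matrix Chernoff inequality [Tropp (2012)] gives
$$\mathbf P\{\lambda_{\min}(\Gamma)<2c_1\}\le(k+3)e^{-c/h^2}.$$
Let $\chi\in[0,1]$ be a Lipschitz function of $\lambda_{\min}(\Gamma)$ that vanishes below $c_1$ and equals one above $2c_1$.

Condition on the groups. For a unit vector $u$ we have $\partial_uF(\Sigma)=\sum(g_i'\Gamma^{-1}u)\,\partial F(\Sigma)/\partial\epsilon_i$. Integration by parts yields
$$\mathbf E[\chi\,\partial_uF(\Sigma)]=-\mathbf E\Big[F(\Sigma)\Big\{\chi u'\Gamma^{-1}\sum\Big(\dot g_i+g_i\frac{\dot f_0}{f_0}(\epsilon_i)\Big)+\sum g_i'\frac{\partial(\chi\Gamma^{-1})}{\partial\epsilon_i}u\Big\}\Big].$$
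The first sum has independent centered terms and second moment at most $Ck$. The second is at most $C\sqrt nh^2\le C$, because $\|\partial\Gamma/\partial\epsilon_i\|\le Ch/\sqrt n$. So the $\chi$-weighted law of $\Sigma$ has directional derivatives of total variation at most $C\sqrt k$.

Now convolve over the groups. The law of $Y$ is the sum of a measure of mass at most $Cke^{-c/h^2}$ and a measure whose derivatives of order at most 11, in unit directions, have total variation $\tilde O(1)$. The same holds for each $Y-Y_i$.

*Step 2: expansion.* Convolving $F$ with a normal kernel of scale $n^{-2}$ changes its integral by $\tilde O(n^{-2})$, both under the law of $Y$ and under the expansion below. So we may assume that the derivatives of $F$ up to order 11 are $O(n^{22})$.

Let $Y^0$ be an independent normal version of $Y$, and put $Y(t)=\sqrt t\,Y+\sqrt{1-t}\,Y^0$. Any derivative of $F$ of order at most 11, in unit directions, has expectation $\tilde O(1)$ at $x+Y(t)-\sqrt t\,Y_i$, uniformly in $x$, $i$ and $t$. For $t\ge1/2$ this is Step 1, and for $t\le1/2$ it follows from the normal component.

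Let $\mathcal K_m=\frac1{m!}\sum_i\operatorname{cum}_m(Y_i)\cdot\nabla^m$ and $e_t(F)=\mathbf EF(Y(t))$. For a polynomial $Q$ of degree at most four,
$$\mathbf E[Y_i'\nabla Q(Y_i)]=\sum_{m=2}^4\frac{\operatorname{cum}_m(Y_i)\cdot\mathbf E\nabla^mQ(Y_i)}{(m-1)!}.$$
Differentiate $e_t(F)$ and apply this identity to the Taylor polynomial in $Y_i$, after averaging over the other variables. The covariance terms cancel, and the remainders sum to $\tilde O(nh^5)$. Hence
$$\frac d{dt}e_t(F)=\tfrac32t^{1/2}e_t(\mathcal K_3F)+2t\,e_t(\mathcal K_4F)+\tilde O(n^{-3/2}).$$
The same identity applies to $\mathcal K_3F$, $\mathcal K_4F$ and $\mathcal K_3^2F$. Each factor $\mathcal K_m$ contributes $Cnh^m\lesssim n^{1-m/2}$. So, up to $\tilde O(n^{-3/2})$, the quantities $e_t(\mathcal K_4F)$ and $e_t(\mathcal K_3^2F)$ are constant in $t$, and $e_t(\mathcal K_3F)=e_0(\mathcal K_3F)+t^{3/2}e_0(\mathcal K_3^2F)$. Integrating,
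$$\mathbf EF(Y)=\mathbf E_0\big[(1+\mathcal K_3+\mathcal K_4+\tfrac12\mathcal K_3^2)F\big]+\tilde O(n^{-3/2}).$$

Gaussian integration by parts turns $\mathcal K_3$ into $\pi_1+\pi_2$ and $\mathcal K_4+\frac12\mathcal K_3^2$ into $\pi_3$. The $www$ block of the third cumulant gives $\pi_1$. The $wwv$ block is the identity on $\mathbb H$ times a vector of size $O(n^{-1/2})$. The $wvv$ block vanishes because $P\mathbf 1=0$, and the $vvv$ block is $O(n^{-1/2})$. This proves (a) and (b). On functions of $w$ alone, $\mathcal K_3+\mathcal K_4+\frac12\mathcal K_3^2=\mathcal D$, which proves (c). ∎

The next lemma is our substitute for VSC.

**Lemma 3.** *There are a non-random set $J$ with $|J|<k$, non-random signs $(s_j^0)_{j\in J}$, and an event $\Omega$ with $\mathbf P(\Omega^c)\lesssim n^{-3/2}$, such that on $\Omega$:*

*(i) $s_j^0\hat\rho_j(y)\ge0$ for $j\in J$, and $|\hat\rho_j(y)|\le3\lambda/4$ for $j\notin J$;*

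*(ii) $|V|^2\le C\log n$ and $\hat\kappa=\kappa+n^{-1/2}V+R$, where $|R|\lesssim n^{-1}$ and the variance component of $R$ is at most $Cp_0\lambda^2/n$ in absolute value.*

*Statement (i) also holds for $y_0+Z$ with probability at least $1-n^{-4}$.*

**Proof.** Put $m_j=\mathbf E\hat\rho_j(y_0+Z)$, $J=\{j:|m_j|\ge\lambda/2\}$ and $s_j^0=\operatorname{sgn}m_j$. By Gaussian concentration and (A.4), with probability at least $1-n^{-4}$,
$$\max_j|\hat\rho_j(y_0+Z)-m_j|\le\lambda/8,\qquad\|X'Z\|_\infty\le\lambda/8,\qquad\|X'(I-P)Z\|_\infty\le\lambda/16.$$
On this event $|\hat\rho_j|\ge3\lambda/8$ for all $j\in J$. Lemma 1 gives $|J|<k$.

Call a response *$x$-regular* if it satisfies (i) with $x$ in place of $3/4$. Suppose $x\le3/4$, and add to an $x$-regular response a vector $e\perp\mathbb H$ with $\|X'e\|_\infty\le\lambda/16$. By the KKT conditions the Lasso solution is unchanged, and the new response is $(x+1/16)$-regular.

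On the event above, $y_0+Z$ is $5/8$-regular, so $y_0+PZ$ is $11/16$-regular. By Lemma 2 and the Cauchy–Schwarz inequality, $y_0+P\epsilon$ is $11/16$-regular with probability $1-\tilde O(n^{-3/2})$. The vectors $x_j$ and $(I-P)x_j$ have entries $\tilde O(n^{-1/2})$. By Bernstein's inequality, their inner products with $\epsilon$ are all at most $\lambda/16$ in absolute value, with probability $1-O(n^{-2})$. This proves (i).

The bound on $V$ follows from Lemma 2. The residual vector is $\epsilon-\zeta$, where $\zeta=\bar\epsilon\mathbf 1+Xd$. With probability $1-O(n^{-2})$ we have $n\bar\epsilon^2\le C\log n$, and Lemma 1 then gives $|\zeta|^2+|\epsilon'\zeta|\le Cp_0\lambda^2$. This handles the variance.

For $m=3,4$, Rosenthal's inequality with moments of order $\log(np)$ shows that, with probability $1-O(n^{-2})$, the vector $(\epsilon_i^{m-1}-\mu_{m-1})_i$ has inner product $\tilde O(1)$ with $n^{-1/2}\mathbf 1$ and with every $x_j$. With the same probability, $\max_i|\epsilon_i|\le C\log n$. Since $\sum_i\zeta_i=n\bar\epsilon$, we get
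$$\sum_i(\epsilon_i-\zeta_i)^m=\sum_i\epsilon_i^m-m\mu_{m-1}n\bar\epsilon+\tilde O(1),$$
which proves (ii). ∎

**Lemma 4.** *Let $F_v$, $f_v$ and $q_v$ be the distribution function, density and quantile function of $N(0,v)$ conditioned on an interval $I$. For $(u,v)$ in a neighbourhood of $(\alpha,1)$ that does not depend on $I$:*

*(a) $q_v(u)$ and $F_1(q_v(u))$ have first and second derivatives bounded by $C$;*

*(b) the first two derivatives of $f_v$ in $v$ have $L^1$ norm at most $C$;*

*(c) $q_1(u)^2\le t^2+C$ for every $t\in I$.*

**Proof.** Let $t_*$ be the point of the closure of $I$ nearest to zero, and put $Q(t)=(t^2-t_*^2)/2\ge0$. Convexity gives $Q((t+t_*)/2)\le Q(t)/2$. Therefore $\int_Ie^{-Q/2}\le2\int_Ie^{-Q}$, that is, $\int e^{Q/2}f_1\le2$. Since $f_v$ is proportional to $f_1e^{(1-1/v)Q}$, (b) follows.

On one side of $q_1(u)$ we have $Q\ge Q(q_1(u))$. Markov's inequality then gives $Q(q_1(u))\le C$, which is (c).

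By Mills' inequality,
$$\min(u,1-u)\int_I\phi\le1-\Phi(|q_1(u)|)\le\frac{2\phi(q_1(u))}{1+|q_1(u)|}.$$
Hence $(1+|q_1|)\dot q_1\le C$, and $\ddot q_1=q_1\dot q_1^2$ is bounded. It follows that $F_v(q_1(u))$ has bounded first and second derivatives. Its $u$-derivative is $(f_v/f_1)(q_1(u))$, which is bounded below. Its inverse in $u$ is $F_1\circ q_v$, and $q_v=q_1\circ F_1\circ q_v$. This proves (a). ∎

**The reduced problem.** Fix $J$ as in Lemma 3. Consider a label $S=(M,s_M^0)$ with $M\subset J$, and take $\theta=\theta_S$. A bar denotes an object of Section 2 computed after deleting all constraints on the $\rho_j$ except
$$s_j^0\rho_j(y)<\lambda',\qquad j\in J\setminus M.$$
Barred objects depend on $y$ only through $w=P(y-y_0)$, and we regard them as defined on $\mathbb H$.

The sets $\bar A_M=\bar A(\lambda)$ are given by the strict KKT conditions of the Lasso restricted to $J$ and to the signs $s^0$. That problem is strictly convex, so these sets are disjoint. Under Lemma 3(i) its solution is the Lasso solution. Hence, on $\Omega$, no other labels occur, and $y\in A_S$ if and only if $W\in\bar A_M$.

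In the reduced problem, tightening the constraints is a translation. Let $u_0\in\mathbb H$ satisfy $x_j'u_0=0$ for $j\in M$ and $x_j'u_0=s_j^0$ for $j\in J\setminus M$. Replacing $\lambda'$ by $\lambda'-t$ has the same effect on $\bar A$ as replacing $w$ by $w+tu_0$. This shift leaves $A^\circ$ and $U$ unchanged and commutes with $\mathcal R$. By induction the same equivalence holds for every $\bar a_m$.

We may therefore fix $\lambda'=\lambda$ and put $u=X_Ms_M^0-u_0$. Then (2.1) becomes a convolution on $\mathbb H$:
$$\bar{\mathcal L}G=G*\Lambda,\qquad\Lambda(x)=\sum_l\omega_l\,\mathcal D\phi_{\tau_l}(x-t_lu). \tag{6.4}$$
By (A.3), $|u|\le2\sqrt{Kk}$. Each of the affine functions $s_j^0b_j$ and $\lambda-s_j^0\rho_j$ that define $\bar A_M$ has gradient of length at most $\sqrt K$, and decreases by exactly $t$ under a shift by $-tu$.

**Lemma 5.** *Uniformly for $\kappa'$ in a fixed neighbourhood of $\kappa$:*

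*(a) for $m\le3$, $\bar a_m-\alpha$ and its first two derivatives in $\kappa'$ are $\tilde O(n^{-1/2})$ in supremum norm, and $\|\bar a_3-\bar a_2\|_\infty\lesssim n^{-3/2}$;*

*(b) on $\Omega\cap\{y\in A_S\}$, $|a_2(y,\lambda)-\bar a_2(W)|\le n^{-2}$.*

**Proof.** Write $w=\xi+t\eta$ with $\xi\perp\eta$. Since $|Pe_i|\le h$, (6.1) and (6.2) give
$$\int|\Lambda|+\int\sup_t\big(|\Lambda|+|\partial_\eta\Lambda|\big)(\xi+t\eta)\,d\xi\lesssim n^{-1/2}. \tag{6.5}$$
The kernel is a polynomial in $\kappa'$, and its derivatives in $\kappa'$ obey the same bound. If $a$ depends only on $\xi$ and takes values near $\alpha$, then
$$\bar{\mathcal L}\bar G_a(x)=\iint_{\bar A_M}\big[1\{t\le q_{\mu_2'}(a(\xi))\}-\alpha\big]\Lambda(x-\xi-t\eta)\,dt\,d\xi,$$
where the quantile refers to the section of $\bar A_M$ over $\xi$.

By (6.5) and Lemma 4(a), this expression is $\tilde O(n^{-1/2})$, and so are its first two derivatives with respect to $\kappa'$ and to $a$ in the supremum norm. By Lemma 4(b), $\mathcal R$ and its first two derivatives in $\mu_2'$ are bounded operators in that norm. Induction in (2.2) gives the first claim. It also gives
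$$\|\bar a_{m+1}-\bar a_m\|_\infty\lesssim n^{-1/2}\|\bar a_m-\bar a_{m-1}\|_\infty,$$
which proves the second.

For (b), let $\mathcal S_x$ be the set of responses at which every deleted constraint holds with bound $\lambda-x$. On $\Omega\cap\{y\in A_S\}$ we have $y\in\mathcal S_4$. Only values $\lambda'\ge\lambda-1$ enter $a_2(y,\lambda)$, so $G_\alpha=\bar G_\alpha$ on $\mathcal S_2$.

The $\rho_j$ are unchanged by $\mathcal R$ and by shifts along $X_Ms$. The perturbation $\tau_lZ$ moves some $\rho_j$ by more than one with probability at most $2pe^{-cN^4}\le n^{-30}$. The Hermite weights in (2.1) have $L^2$ norm $\tilde O(n)$. By the Cauchy–Schwarz inequality, $|a_1-\bar a_1|\le n^{-10}$ on $\mathcal S_3$.

Within $\mathcal S_3$, the functions $G_{a_1}$ and $\bar G_{\bar a_1}$ therefore differ only on a set whose sections in the direction $\eta$ have length $O(n^{-10})$. A perturbed response falls in that set with probability $\tilde O(n^{-10})$. A second use of the Cauchy–Schwarz inequality proves (b). ∎

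The next lemma says that $\bar{\mathcal L}$ estimates the Edgeworth correction almost without bias, using only responses inside the selection event.

**Lemma 6.** *If $|G|\le1_{\bar A_M}$ and $\kappa'=\kappa$, then*
$$\big|\mathbf E_0[1_{\bar A_M}\bar{\mathcal L}G(W)]-\mathbf E_0[\pi\,G(W)]\big|\le2^{-k}n^{-2}.$$

**Proof.** We first remove the indicator. Let $x\notin\bar A_M$. If $x-t_lu+\tau_lW\in\bar A_M$, then $\tau_lW$ increases one of the defining affine functions by more than $t_l=N\tau_l$. Under $\mathbf P_0$ this has probability at most $ke^{-N^2/(2K)}$. By the Cauchy–Schwarz inequality, $|\bar{\mathcal L}G(x)|\lesssim e^{-cN^2}$.

Since $\phi_1*\phi_\tau=\phi_{\sqrt{1+\tau^2}}$, (6.4) gives $\mathbf E_0\bar{\mathcal L}G(W)=\sum_l\omega_l\Psi(t_l)$, where
$$\Psi(t)=\int G(w)\,\mathcal D^*\phi_{\varsigma(t)}(w+tu)\,dw,\qquad\varsigma(t)^2=1+t^2/N^2.$$
By Lemma 2(c), $\Psi(0)=\mathbf E_0[\pi G]$.

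For complex $t$ with $|t|\le1/k$ we have $|tu|\le2\sqrt{K/k}$ and $|\varsigma(t)^2-1|\le(kN)^{-2}$. Hence
$$\operatorname{Re}\frac{(w+tu)'(w+tu)}{\varsigma(t)^2}\ge\Big(1-\frac1{2k}\Big)|w|^2-C.$$
The integrand of $\Psi$ is thus $\tilde O\{(1+|w|)^6e^{|w|^2/(4k)}\phi_1(w)\}$. As $\dim\mathbb H<k$, $\Psi$ is holomorphic and $\tilde O(1)$ on this disc.

By (6.1), $t_l\le1/(10k)$. Cauchy's estimate shows that $\Psi(t_l)$ differs from its Taylor polynomial of degree $N$ by $\tilde O(10^{-N})$. Now (6.2) gives $|\sum_l\omega_l\Psi(t_l)-\Psi(0)|\lesssim10^{-N}$, and (6.1) completes the proof. ∎

### 6.3 Proof of Results

**Proof of Theorems 1 and 2.** Take $m=2$ for Theorem 2. For Theorem 1 take $m=0$ and $N=\lceil p_0\lambda^2\rceil$. Let $U$ and $a=\bar a_m$ be computed with the true $\kappa$. Denote by $\mathcal E_S$ the probability that $y\in A_S$ and the one-sided test rejects $\theta_S$, minus $\alpha\mathbf P(y\in A_S)$. Labels outside the reduced problem contribute at most $\mathbf P(\Omega^c)$ to $\sum_S|\mathcal E_S|$.

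*Step 1: the effect of estimating $\kappa$.* Put $\Theta(\kappa')=F_1\{q_{\mu_2'}(\bar a_m(\kappa'))\}$. By Lemma 5, the truncation of $\hat a_\alpha$ is inactive on $\Omega$, and rejection takes the form $U\le\Theta(\hat\kappa)+O(n^{-2})$.

By Lemmas 4 and 5, $\Theta$ has bounded first and second derivatives, and its derivatives in $\mu_3'$ and $\mu_4'$ are $\tilde O(n^{-1/2})$. Let $g=\nabla\Theta(\kappa)$, and let $\bar V$ equal $V$ if $|V|^2\le C\log n$ and zero otherwise. Lemma 3(ii) shows that, on $\Omega$, the rejection event lies between the two events
$$\{U\le a+D^\pm\},\qquad D^\pm=n^{-1/2}g'\bar V\pm\varepsilon,\qquad\varepsilon=Cp_0\lambda^2/n.$$
Both $a$ and $g$ depend on $W$ only through $\xi=W-\eta\eta'W$.

Put $\Xi_M^\pm=1_{\bar A_M}[1\{U\le a+D^\pm\}-1\{U\le a\}]$. The sets $\bar A_M$ are disjoint, so the errors in (6.3) for different $M$ sum to $\tilde O(n^{-3/2})$. Therefore
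$$\sum_M\big|\mathcal E_S-\mathbf E_0[(1+\pi)\bar G_a]\big|\le\sum_M\sum_\pm\big|\mathbf E_0[(1+\pi)\Xi_M^\pm]\big|+\tilde O(n^{-3/2}). \tag{6.6}$$

Under $\mathbf P_0$, $U$ is uniform given $\bar A_M$, $\xi$ and $V$. Also $\bar V$ is symmetric and independent of $W$. By Lemma 4(c), $|\xi+q_1(a')\eta|^2\le|W|^2+C$ on $\bar A_M$ for all $a'$ near $\alpha$. We use these facts to bound the four parts of $1+\pi$ on the right of (6.6).

- The constant gives $\mathbf E_0\Xi_M^\pm=\pm\varepsilon\mathbf P_0(\bar A_M)$, with total at most $2\varepsilon$.
- For $\pi_1$, integrating over $U$ gives $D^\pm\pi_1(\xi+q_1(a)\eta)+\tilde O\{n^{-3/2}(1+|W|)^3\}$. The part linear in $\bar V$ has mean zero, so the total is $\tilde O(n^{-3/2})$.
- For $\pi_2$, we have $|D^\pm|\le Cn^{-1/2}(1+|V|)$. The total is at most $Cn^{-1}\mathbf E_0[(k+|W|^2)(1+|V|^4)]\le Ck/n$.
- For $\pi_3$, the supports of the $\Xi_M^\pm$ have total probability $O(n^{-1/2})$. The Cauchy–Schwarz inequality gives $\tilde O(n^{-5/4})$.

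Thus the left side of (6.6) is at most $Cp_0\lambda^2/n$.

*Step 2: Theorem 1.* Here $a=\alpha$ and $\mathbf E_0\bar G_\alpha=0$. By Lemma 2(b), $\mathbf E_0[(1+\pi)\bar G_\alpha]$ equals $\mathbf E_0[\pi_1\bar G_\alpha]$, up to errors with sum $\tilde O(n^{-1})$. Also
$$\pi_1(PZ)=\frac{\mu_3}6\,\mathbf E\Big[\sum_i(Z_i^3-3Z_i)\Bigm|PZ\Big].$$
The full and reduced problems agree at $y_0+Z$ outside an event of probability $n^{-4}$. By the Cauchy–Schwarz inequality, replacing these terms by the $B_S$ of all labels costs $O(n^{-3/2})$. This proves Theorem 1.

*Step 3: Theorem 2.* Here $a=\bar a_2$. Uniformity of $U$ gives $\mathbf E_0\bar G_a=\mathbf E_0[1_{\bar A_M}(\bar a_2-\alpha)]$. On $\bar A_M$, $\mathcal R$ is the conditional expectation given $\xi$ under $\mathbf P_0$. So Lemma 6 and (2.2) give
$$\mathbf E_0[\pi\bar G_a]=\mathbf E_0[1_{\bar A_M}\mathcal R\bar{\mathcal L}\bar G_a]+O(2^{-k}n^{-2})=\mathbf E_0[1_{\bar A_M}(\alpha-\bar a_3)]+O(2^{-k}n^{-2}).$$
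There are at most $2^k$ sets $M$. By Lemma 5(a),
$$\sum_M\big|\mathbf E_0[(1+\pi)\bar G_a]\big|\le\max_M\|\bar a_2-\bar a_3\|_\infty+n^{-2}\lesssim n^{-3/2}.$$
With Step 1 this gives $\Delta(\mathcal C^{(1)})\le Cp_0\lambda^2/n$. Applying this bound at the levels $\alpha/2$ and $1-\alpha/2$ and subtracting gives the bound for $\mathcal C^{(2)}$. ∎

**Proof of Theorem 3.**

*Step 1: the design.* Fix a centered unit vector $x_1$ with entries $O(n^{-1/2})$. Put $n'=n-2$, and let $g_2,\dots,g_p$ be independent $N(0,I/n')$ vectors in the orthogonal complement of $\mathbf 1$ and $x_1$. Take $\delta=0$ for part 1 and $\delta=\sqrt{\log p/n}$ for part 2. Let $x_j$ be $g_j+\delta x_1$ scaled to unit length.

Since $k\log p/n$ is small, with probability at least $3/4$ all entries of the $g_j$ are $O(\sqrt{\log p/n})$ and any $k$ of the $g_j$ form a matrix with singular values in $[0.95,1.05]$ [cf. Baraniuk et al. (2008)]. As $\delta\sqrt k$ is small, (A.2) then holds and the eigenvalues in (A.3)(i) lie in $[1/2,2]$. By Lemma 4.1 of Bickel et al. (2009), these eigenvalue bounds imply
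$$|Xd|\ge\Big\{2^{-1/2}-3\sqrt{2p_0/(k-p_0)}\Big\}|d_J|$$
on the cone in (A.3)(ii). So (A.3) holds for large $K$.

*Step 2: weak signals imitate a larger variance.* Put
$$m=p_0-1,\qquad a^2=\tfrac14\log p,\qquad v=ma^2/n'.$$
Take $m$ disjoint blocks of $p'=\lfloor(p-1)/m\rfloor$ indices from $\{2,\dots,p\}$, and draw one index $j_l$ uniformly from each. We compare two models with the same $\beta_1$.

- In model 0, $\sigma^2=1+v$, $\beta_0=0$ and $X\beta=\beta_1x_1$.
- In model 1, $\sigma^2=1$, $\sqrt n\beta_0\sim N(0,v)$ and $X\beta=\beta_1x_1+a\sum_l(g_{j_l}+\delta x_1)$.

In both, $Y_1=x_1'y$ is independent of $y^\perp=y-Y_1x_1$. The law of $Y_1-\beta_1$ is $N(0,1+v)$ in model 0 and $N(ma\delta,1)$ in model 1.

Let $Q_0$ and $Q_1$ be the two laws of $y^\perp$. Their components along $\mathbf 1$ agree, and $Q_0$ is the average of $Q_1$ over the design. Two draws of the indices with $o$ indices in common give, after averaging over the design, jointly normal vectors with coordinatewise correlation $r=oa^2/\{n'(1+v)\}$. The standard bivariate normal density $f$ with correlation $r$ satisfies $\int f(x,x)/\phi(x)\,dx=(1-r)^{-1}$, and here $(1-r)^{-1}\le1+oa^2/n'$. Since $o$ is binomial with parameters $m$ and $1/p'$,
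$$\mathbf E\,\chi^2(Q_1,Q_0)\le\mathbf Ee^{oa^2}-1\le\exp(me^{a^2}/p')-1\le Cp_0^2p^{-3/4}.$$
By Markov's inequality and $p\ge n^3$, some design from Step 1 satisfies
$$\|Q_1-Q_0\|_{TV}\le Cp_0n^{-9/8}\le Cn^{-1/8}v. \tag{6.7}$$
Fix such a design.

*Step 3: comparison of coverages.* Let $\mathbf P_B$ be the law under which $Y_1$ is uniform on $[B,2B]$ and $y^\perp\sim Q_0$ independently. Put $\psi(t)=\mathbf P_B(Y_1-t\in\mathcal C)$. Average the coverage over $\beta_1$ uniform on $[B,2B]$, and let $Z_1$ be standard normal. Up to $O(1/B)$ and the error (6.7), the two averages are
$$\mathbf E\psi(\sqrt{1+v}\,Z_1)\quad\text{in model 0},\qquad\mathbf E\psi(Z_1+ma\delta)\quad\text{in model 1}. \tag{6.8}$$
Both averages lie within $\Delta^*(\mathcal C)$ of $1-\alpha$. We take $B$ so large that the $O(1/B)$ terms are negligible.

For part 1 we may assume $\Delta^*(\mathcal C)\le c_0$. Let $\psi_1\le\psi$ be the contribution to $\psi$ from the event that $\mathcal C$ has measure at most $2(1+c_0)z\sqrt{1+v}$. Then
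$$\psi-\psi_1\le2c_0,\qquad\int\psi_1\le2z+C(c_0+v),\qquad\int\psi_1\phi\ge1-\alpha-C(c_0+v).$$
Consequently
$$\int|1_{[-z,z]}-\psi_1|\,|\phi-\phi(z)|=\int(1_{[-z,z]}-\psi_1)(\phi-\phi(z))\le C(c_0+v).$$
So $\psi$ is close to $1_{[-z,z]}$ in $L^1(\phi)$ when $c_0$ and $v$ are small. Since $\int_{-z}^z(t^2-1)\phi(t)\,dt=-2z\phi(z)$, we obtain
$$\mathbf E\psi(\sqrt{1+v}\,Z_1)-\mathbf E\psi(Z_1)=\frac v2\int\psi(t)(t^2-1)\phi(t)\,dt+O(v^2)\le-\frac{vz\phi(z)}4.$$
By (6.7) and (6.8), $\Delta^*(\mathcal C)\ge cv\ge cp_0\log p/n$.

For part 2 put $D=Y_1-\underline\beta$. The two quantities in (6.8) are $\mathbf E_B\Phi(D/\sqrt{1+v})$ and $\mathbf E_B\Phi(D-ma\delta)$. The hypothesis on $\underline\beta$ gives $\mathbf P_B(|D|\le K+4)\ge1/4$. Their difference is therefore at least
$$\mathbf E_B[\Phi(D)-\Phi(D-ma\delta)]-Cv\ge c\min(1,ma\delta)-Cv.$$
Finally, $ma\delta\ge p_0\log p/(4\sqrt n)$, while $v\le p_0\log p/n$ is small compared with $\min(1,ma\delta)$. Together with (6.7), this proves part 2. ∎
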